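\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}
\begin{flushleft}\huge
\textbf{Sharp Conditions for Asymptotic Normality of the Empirical Spatial Extremogram}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
\textbf{ABSTRACT.} The empirical spatial extremogram is computed from $N$ lattice observations at a level exceeded with probability about $1/m$. The central limit theorem of Cho, Davis and Ghosh requires $m=o(N^{1/(2d+2)})$, and its later refinements require $m=o(N^{1/2})$. We prove it on the full range $m\to\infty$, $m=o(N)$. Given anticlustering, strong mixing at rate $o(r^{-2d})$ is enough, and an example shows that $O(r^{-2d})$ is not. Empirical thresholds are also covered. For max-stable fields in any dimension, a summable extremogram replaces all other dependence conditions, and faster decay gives a Berry--Esseen bound of order $\sqrt{m/N}$. For Poisson sampling locations, we obtain asymptotic normality from a single covariance bound, which allows long memory.\\[2ex]
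\textit{Keywords:} central limit theorem; extremogram; max-stable process; Stein's method; strong mixing
\end{flushleft}

\section{Introduction}

The damage done by a storm or a heat wave depends on its spatial extent as well as on its peak. It is therefore important to know how likely an extreme value is at one site when another site is extreme. For a stationary random field $\{X_s\}$ and sets $A,B$ bounded away from the origin, this is described by the \textit{extremogram}
\[
\rho(h)=\lim_{u\to\infty}\rho(h;u),\qquad \rho(h;u)=P(X_h\in uB\mid X_0\in uA).
\]
It was introduced for time series by \citet{DM} and carried over to random fields by \citet{CDG}. Given observations on a set $\Lambda_n\subset\Z^d$ of $N$ sites, the \textit{empirical spatial extremogram} (ESE) is
\begin{equation}\label{ese}
\hat\rho(h;u)=\frac{N(h)^{-1}\sum_{s\in\Lambda_n(h)}\one\{X_s\in uA,\ X_{s+h}\in uB\}}{N^{-1}\sum_{s\in\Lambda_n}\one\{X_s\in uA\}},
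\end{equation}
where $\Lambda_n(h)=\Lambda_n\cap(\Lambda_n-h)$, $N(h)=\#\Lambda_n(h)$ and $0/0=0$. The level is $u=a_m$, where $m=m_n\to\infty$ and $P(|X_0|>a_m)\sim1/m$. About $k=N/m$ observations exceed it.

\citet{CDG} proved that the ESE on cubes is asymptotically normal at rate $\sqrt k$, under mixing and anticlustering conditions, when $m=o(N^{1/(2d+2)})$. \citet{BK} relaxed this restriction to $m^2r_n^{2d}=o(N)$, where $r_n\to\infty$ is a mixing distance. \citet{DMZZ} treated a range inside $N^{1/3}\ll m\ll N^{1/2}$ for $d=2$ and stretched exponential mixing. Each of these theorems needs many more than $\sqrt N$ exceedances. \citet{GG} gave an abstract theorem for fields, in which a Lindeberg condition and the near independence of blocks are hypotheses. For time series there is an extensive theory under $\beta$-mixing; see \citet{DR}, \citet{Drees} and \citet{KSW}. For max-stable time series and upper exceedances, \citet{OR} reached all $m=o(N)$, assuming only that the tail dependence coefficients are summable.

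We prove the following.
\begin{itemize}
\item On the lattice, the central limit theorem holds for all $m\to\infty$ with $m=o(N)$, and this range cannot be enlarged. Theorem \ref{thm:main} contains the lattice theorems of \citet{CDG} and \citet{BK}, and Theorem \ref{thm:random} extends it to empirical thresholds.
\item Under anticlustering, the critical mixing rate is $r^{-2d}$. The theorem holds at rate $o(r^{-2d})$, while at rate $O(r^{-2d})$ the ESE may have no normal limit (Corollary \ref{cor:rate} and Example \ref{ex:sharp}).
\item For max-stable fields, the result of \citet{OR} holds in every dimension and for general sets $A,B$. Under faster decay we also give a rate of convergence (Theorem \ref{thm:ms}).
\item For Poisson sampling, the moment condition, the mixing condition on large sets and the upper bandwidth restriction of \citet{CDG} can be replaced by one covariance bound (Theorem \ref{thm:poisson}).
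\end{itemize}

The lattice proof uses Stein's method in the form due to \citet{Bolt}, as \citet{CDG} and \citet{BK} did. They expand the characteristic function over a growing neighborhood of each site, and the resulting errors limit $m$. We expand over a neighborhood of fixed radius. The sites at intermediate distance are removed by anticlustering, and the distant sites are removed one at a time, in the spirit of \citet{Ded}.

Section \ref{sec:main} states the limit theorems for the two sampling schemes. Section \ref{sec:ex} treats max-stable fields and the example at the critical rate. Proofs are collected in the Appendix.

\section{Limit theorems for the ESE}\label{sec:main}

\subsection{Setting and notation}

The field $\{X_s\}$ takes values in $\R^q$, is indexed by $\Z^d$ or $\R^d$ with $d\ge1$, and is strictly stationary. It is \textit{regularly varying}: for each finite set $D$ of sites, $mP(a_m^{-1}(X_s)_{s\in D}\in\cdot)$ converges vaguely, away from the origin, to a non-null measure that is homogeneous of negative order. We write $\mu$ for this measure when $D=\{0\}$.

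The Borel sets $A,B$ are bounded away from $0$, with $\mu(A)>0$ and $\mu(\partial A)=\mu(\partial B)=0$. Products of the sets $A$, $B$ and $A\cap B$ are then continuity sets of the limit measures. We fix a finite set $H$ of non-zero lags and put $H_0=H\cup\{0\}$. Distances $d(\cdot,\cdot)$ between sets of sites refer to a norm $\|\cdot\|$. The letter $C$ denotes constants not depending on $n$, and bounds are understood for large $n$.

For $\sigma$-fields $\mathcal F,\mathcal G$, let $\alpha(\mathcal F,\mathcal G)$ be the supremum of $|P(F\cap G)-P(F)P(G)|$ over $F\in\mathcal F$, $G\in\mathcal G$. Like \citet{BK}, on the lattice we use the mixing coefficients of the patches $(X_{s+v})_{v\in H_0}$:
\[
\alpha_{i,j}(r)=\sup\big\{\alpha\big(\sigma(X_s,s\in S+H_0),\sigma(X_t,t\in T+H_0)\big):\#S\le i,\ \#T\le j,\ d(S,T)\ge r\big\}.
\]
The usual coefficients, with $\{0\}$ in place of $H_0$, are denoted by $\alpha^\circ_{i,j}$. If $H_0$ lies in a ball of radius $\gamma$ about $0$ containing $c$ lattice points, then $\alpha_{i,j}(r)\le\alpha^\circ_{ci,cj}(r-2\gamma)$.

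\subsection{Observations on a lattice}

Let $\Lambda_n\subset\Z^d$ be any finite sets with $N\to\infty$ and $N(t)/N\to1$ for every $t\in\Z^d$. Put
\[
I_s^h(u)=\one\{X_s\in uA,\ X_{s+h}\in uB\},\qquad I_s^*(u)=\one\{X_s\in uA\},
\]
and omit $u$ when $u=a_m$. Our hypothesis is the following.

\medskip\noindent
(\textbf{L}) There are sequences $r_n\le\ell_n$ with $r_n\to\infty$ and $r_n^d=o(m)$ such that
\begin{gather}
\lim_{K\to\infty}\limsup_{n\to\infty}\ m\sum_{K<\|t\|\le r_n}P(|X_0|>\epsilon a_m,\ |X_t|>\epsilon a_m)=0\quad\text{for all }\epsilon>0,\label{L1}\\
m\sum_{\|t\|>r_n}\alpha_{1,1}(\|t\|)\to0,\label{L2}\\
\frac{L_n^2}{k}\Big(1+m\sum_{\|t\|>r_n}\alpha_{2,2}(\|t\|)\Big)\to0,\label{L3}\\
\min\Big\{m\sum_{\|t\|>\ell_n}\alpha_{1,N}(\|t\|),\ \sqrt{mN}\,\alpha_{1,N}(\ell_n)\Big\}\to0.\label{L4}
\end{gather}
Here $L_n=1$ if $\ell_n=r_n$, and $L_n=\ell_n^d$ otherwise.

\medskip
Condition \eqref{L1} is the usual anticlustering condition. The main case is $\ell_n=r_n$, in which \eqref{L2}--\eqref{L4} all follow from
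\begin{equation}\label{simple}
m=o(N)\qquad\text{and}\qquad m\sum_{\|t\|>r_n}\alpha_{2,\infty}(\|t\|)\to0.
\end{equation}
The sample size does not appear in the second requirement. We allow $\ell_n>r_n$ in order to include the theorem of \citet{CDG}.

\begin{theorem}\label{thm:main}
If $m\to\infty$ and \textup{(\textbf{L})} holds, then
\begin{equation}\label{clt}
\sqrt{N/m}\,\big[\hat\rho(h;a_m)-\rho(h;a_m)\big]_{h\in H}\xrightarrow{d}\mathcal N(0,\Sigma),
\end{equation}
where $\Sigma$ is given by the absolutely convergent series
\[
\Sigma_{hh'}=\frac1{\mu(A)^2}\sum_{t\in\Z^d}\lim_{n\to\infty}mE\big[(I_0^h-\rho(h)I_0^*)(I_t^{h'}-\rho(h')I_t^*)\big].
\]
\end{theorem}

The proof is in Appendix A.

\begin{corollary}\label{cor:rate}
Suppose $\alpha_{2,\infty}(r)=o(r^{-2d})$. Let $m\to\infty$ with $m=o(N)$, and suppose \eqref{L1} holds whenever $r_n^d=o(m)$. Then \eqref{clt} holds.
\end{corollary}

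\begin{proof}
We have $\sum_{\|t\|>r}\alpha_{2,\infty}(\|t\|)=o(r^{-d})$. Thus \eqref{simple} holds with $r_n^d=\delta m$ for each fixed $\delta>0$, and hence with $r_n^d=\delta_nm$ if $\delta_n\to0$ slowly enough.
\end{proof}

\begin{remark}
Both growth conditions in the corollary are sharp. If $N/m$ stays bounded along a subsequence, the two counts in \eqref{ese} have bounded means, so every limit law of the left side of \eqref{clt} along it is discrete. Example \ref{ex:sharp} shows that $o(r^{-2d})$ cannot be replaced by $O(r^{-2d})$.
\end{remark}

\begin{remark}
In our notation, Theorem 4.2 of \citet{BK} assumes $r_n^d=o(m)$, versions of \eqref{L1} and \eqref{L2} that are at least as strong as ours, summability of $\alpha_{2,2}$, and
\[
\sqrt{mN}\,\alpha_{1,N}(r_n)\to0,\qquad m^2r_n^{2d}=o(N).
\]
These imply (\textbf{L}) with $\ell_n=r_n$. Inserting a mixing bound $Cr^{-b}$ into their conditions leaves the range $N^{d/(2b-d)}\ll m\ll N^{(b-d)/(2b+d)}$, which is empty unless $b>5d/2$. Corollary \ref{cor:rate} gives $1\ll m\ll N$ for every $b>2d$.
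\end{remark}

\begin{remark}
Condition (M1) of \citet{CDG} provides a sequence $r_n'\to\infty$ with $(r_n')^d=o(m)$ for which \eqref{L1} holds and
\[
m\sum_{\|t\|>r_n'}\alpha^\circ_{c,c}(\|t\|)\to0,\quad \sum_t\alpha^\circ_{2c,2c}(\|t\|)<\infty,\quad \sqrt{mN}\,\alpha^\circ_{c,cN}(m)\to0,\quad m^{2d+2}=o(N).
\]
Then (\textbf{L}) holds with $r_n=3r_n'$ and $\ell_n=m+2\gamma$. Indeed, each additional probability in \eqref{L1} is at most $Cm^{-2}+\alpha^\circ_{c,c}(\|t\|)$. For non-increasing $g\ge0$, the coordinatewise map $t\mapsto\lfloor t/2\rfloor$ shows that $\sum_{\|t\|>3r_n'}g(\|t\|-2\gamma)\le2^d\sum_{\|t\|>r_n'}g(\|t\|)$. This gives \eqref{L2} and bounds \eqref{L3} by $Cm^{2d+2}/N$. Finally, the second term in \eqref{L4} tends to $0$.
\end{remark}

In practice $a_m$ is unknown. Let $\hat a$ be the $(\lfloor k\rfloor+1)$-th largest of the values $|X_s|$, $s\in\Lambda_n$. Call a set \textit{radial} if it has the form $\{x:|x|>1,\ x/|x|\in\Theta\}$. Examples are $(1,\infty)$, $(-\infty,-1)$ and $\{|x|>1\}$.

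\begin{theorem}\label{thm:random}
In the setting of Theorem \ref{thm:main}, suppose that $A$ and $B$ are radial and that $|X_0|$ has a continuous distribution. Then
\[
\sqrt{N/m}\,\big[\hat\rho(h;\hat a)-\rho(h;\hat a)\big]_{h\in H}\xrightarrow{d}\mathcal N(0,\Sigma).
\]
\end{theorem}

For time series, \citet{Drees} handles estimated thresholds through a functional limit theorem. Our proof, also in Appendix A, uses monotonicity in the manner of \citet{Ghosh} and needs no further dependence condition.

\subsection{Observations at Poisson locations in $\R^d$}

Now let $\{X_s,s\in\R^d\}$ be jointly measurable, and let $\eta$ be an independent Poisson process with constant intensity $\nu$. The windows $S_n$ are bounded Borel sets with volume $|S_n|\to\infty$, such that $e_n(v)=|S_n\cap(S_n-v)|/|S_n|\to1$ for every $v$. Let $w$ be a bounded probability density with $w(-z)=w(z)$, and let $\lambda=\lambda_n\to0$. The kernel estimator of \citet{CDG} is $\tilde\rho(h)=\tilde\tau(h)/\tilde p$, where
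\begin{align*}
\tilde p&=\frac m{\nu|S_n|}\sum_{x\in\eta\cap S_n}\one\{X_x\in a_mA\},\\
\tilde\tau(h)&=\frac m{\nu^2|S_n|\lambda^d}\sum_{x\ne y\in\eta\cap S_n}w\Big(\frac{h+x-y}\lambda\Big)\one\{X_x\in a_mA,\ X_y\in a_mB\}.
\end{align*}
For $(A',B')$ equal to $(A,B)$, $(A,A)$ or $(A\cap B,A\cap B)$, put
\[
\zeta_t(v)=\one\{X_t\in a_mA',\ X_{t+v}\in a_mB'\},\qquad \tau_{A',B'}(v)=\lim_{n\to\infty}mE\zeta_0(v).
\]
Let $\Gamma_n$ be the maximum, over these three pairs, of
\[
\sup_{v\in\R^d}\ m\int_{S_n-S_n}|\cov(\zeta_0(v),\zeta_t(v))|\,dt .
\]
We use a continuity condition and a dependence condition.

\medskip\noindent
(\textbf{P1}) For the three pairs, $mE\zeta_0(h_n)\to\tau_{A',B'}(h)$ whenever $h_n\to h\in H$.

\smallskip\noindent
(\textbf{P2}) $\lambda^d\,\Gamma_n\to0$.

\begin{theorem}\label{thm:poisson}
Suppose that $m\to\infty$, that $\kappa=|S_n|\lambda^d/m\to\infty$, and that \textup{(\textbf{P1})} and \textup{(\textbf{P2})} hold. Let
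\[
\bar\rho_n(h)=\frac{E\tilde\tau(h)}{E\tilde p}=\int w(z)\,\rho(h-\lambda z;a_m)\,e_n(h-\lambda z)\,dz .
\]
Then $\bar\rho_n(h)\to\rho(h)$ and $\sqrt\kappa\,[\tilde\rho(h)-\bar\rho_n(h)]_{h\in H}\xrightarrow{d}\mathcal N(0,\tilde\Sigma)$, where
\[
\tilde\Sigma_{hh'}=\frac{\int w^2}{\nu^2\mu(A)^2}\Big(\tau_{A,B}(h)\one\{h'=h\}+\tau_{A\cap B,A\cap B}(h)\one\{h'=-h\}\Big).
\]
\end{theorem}

The proof, in Appendix B, conditions on the field. It shows that the normal limit is produced by the sampling locations alone.

\begin{remark}
The distance between $\{0,v\}$ and $\{t,t+v\}$ is the least of $\|t\|$, $\|t+v\|$ and $\|t-v\|$. Hence, if $A\cup B\subset\{|x|>\epsilon\}$, then for any $r\ge0$,
\[
\Gamma_n\le3m\int_{\|t\|\le r}\big[P(|X_0|>\epsilon a_m,|X_t|>\epsilon a_m)+Cm^{-2}\big]dt+3m\int_{\|t\|>r}\alpha^\circ_{2,2}(\|t\|)\,dt.
\]
\citet{CDG} take $d=2$, and their assumptions include $\lambda^2m\to0$ and $\int\alpha^\circ_{2,2}(\|t\|)dt<\infty$. These two give (\textbf{P2}), on taking $r=0$. They also show that their local uniform negligibility condition gives the continuity in (\textbf{P1}). Their other moment and dependence assumptions are therefore not needed. If the integral analogs of \eqref{L1} and \eqref{L2} hold with $\alpha^\circ_{2,2}$, then $\Gamma_n=O(1)$, and every $\lambda\to0$ with $\kappa\to\infty$ is allowed.
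\end{remark}

\begin{remark}
\citet{CDG} state their theorem with the centering $\rho(h;a_m)$, although their blocking argument centers the numerator at its mean, as we do. The two centerings are interchangeable exactly when $\bar\rho_n(h)-\rho(h;a_m)=o(\kappa^{-1/2})$.
\end{remark}

\section{Examples}\label{sec:ex}

We begin with a stationary max-stable field with unit Fr\'echet margins, so that $a_m\sim m$. Write $\chi(t)$ for its extremogram with $A=B=(1,\infty)$. The next theorem involves no mixing coefficients, and is proved in Appendix C.

\begin{theorem}\label{thm:ms}
Let $X$ be such a field, and let $m\to\infty$.
\begin{enumerate}
\item[(i)] On $\Z^d$, suppose $\sum_t\chi(t)<\infty$ and $m=o(N)$. Then \eqref{clt} holds, and so does the conclusion of Theorem \ref{thm:random} when $A=B=(1,\infty)$. If also $N=o(m^3)$, both may be centered at $\rho(h)$.
\item[(ii)] On $\Z^d$, suppose $\sum_t\|t\|^{2d}\chi(t)<\infty$, $m=o(N)$ and $\Sigma_{hh}>0$. Then there are constants $\sigma_n\to\Sigma_{hh}^{1/2}$ such that
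\[
\sup_{x\in\R}\Big|P\Big(\sqrt{N/m}\,\big[\hat\rho(h;a_m)-\rho(h;a_m)\big]\le x\Big)-\Phi(x/\sigma_n)\Big|\le C\sqrt{m/N},
\]
where $\Phi$ is the standard normal distribution function.
\item[(iii)] On $\R^d$, suppose $X$ is measurable and stochastically continuous. Then \textup{(\textbf{P1})} holds and $\Gamma_n\le C\sup_v\int_{S_n-S_n}\chi(t+v)\,dt$.
\end{enumerate}
\end{theorem}

Summability of $\chi$ is necessary for the number of exceedances to have variance $O(k)$, as \citet{OR} observed for $d=1$. Indeed, $m\cov(\one\{X_0>a_m\},\one\{X_t>a_m\})$ is non-negative and tends to $\chi(t)$, so Fatou's lemma applies.

\subsection{Max-moving averages}

\begin{example}
Let $X_t=\max_{s\in\Z^d}c_sZ_{t-s}$, with iid unit Fr\'echet $Z_s$ and weights $c_s\ge0$ summing to one. Then $\chi(t)=\sum_s\min(c_s,c_{s+t})$. If $c_{(1)}\ge c_{(2)}\ge\cdots$ are the ordered weights, then
\[
\sum_t\chi(t)=\sum_{j\ge1}(2j-1)c_{(j)}.
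\]
So Theorem \ref{thm:ms}(i) applies exactly when $\sum_jjc_{(j)}<\infty$. For $c_s\asymp(1+\|s\|)^{-b}$ this means $b>2d$. Since $\chi(t)\le2\sum_{\|s\|\ge\|t\|/2}c_s$, the geometric weights studied by \citet{CDG} and \citet{BK} also satisfy the summability condition in (ii).
\end{example}

\subsection{Brown--Resnick fields}

\begin{example}
Consider the Brown--Resnick field built from a Gaussian field $W$ with stationary increments and continuous variogram $\vartheta(t)=\var(W_t-W_0)$. Here
\[
\chi(t)=2\big(1-\Phi(\sqrt{\vartheta(t)}/2)\big)\le e^{-\vartheta(t)/8}.
\]
Suppose $\vartheta(t)\ge8b\log\|t\|$ for large $\|t\|$. The summability condition in (i) holds if $b>d$, and that in (ii) holds if $b>3d$. This covers all power variograms.

Under Poisson sampling, $\Gamma_n=O(1)$ when $b>d$. When $0<b<d$ and $S_n=[0,n]^d$, part (iii) gives $\Gamma_n=O(n^{d-b})$. Theorem \ref{thm:poisson} then applies for $mn^{-d}\ll\lambda^d\ll n^{b-d}$, even though $\chi$ need not be integrable.
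\end{example}

\subsection{A field at the critical mixing rate}

Fix $h\in\Z^d\setminus\{0\}$, and let $X_s'=\max(2Z_s,Z_{s-h})/3$ with iid unit Fr\'echet $Z_s$. For $A=B=(1,\infty)$, this field has $\rho(h)=1/3$ and $\Sigma_{hh}=2/27$. Independently of it, let $R_i$, $i\in\Z^d$, be iid positive integers with $P(R_i\ge j)=j^{-3d}$. Attach to the site $i$ the cube $i+\{0,\dots,R_i-1\}^d$. Let $V_s$ be the largest volume $R_i^d$ of a cube containing $s$, and put
\begin{equation}\label{crit}
X_s=\max(X_s',V_s).
\end{equation}

\begin{example}\label{ex:sharp}
The field \eqref{crit} is stationary and regularly varying, with $a_m=m$ and the same limit measures as $X'$. It satisfies $\alpha_{j,\infty}(r)=O(r^{-2d})$ for every $j$, and \eqref{L1} holds whenever $r_n^d=o(m)$. Nevertheless, for $\Lambda_n=\{1,\dots,n\}^d$ and $m=N^{1/3}$, no subsequence of $\sqrt{N/m}\,[\hat\rho(h;m)-\rho(h;m)]$ has a normal or constant limit. This is proved in Appendix D.
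\end{example}

\section{Appendix: Proofs}

We use the inequality $|\cov(U,V)|\le4\|U\|_\infty\|V\|_\infty\,\alpha(\sigma(U),\sigma(V))$ for bounded real random variables \citep[Theorem 17.2.1]{IL}. When $V$ is complex, we apply it to the real and imaginary parts.

\subsection{Appendix A: Proofs of Theorems \ref{thm:main} and \ref{thm:random}}

We isolate three properties that imply a central limit theorem, verify them under (\textbf{L}), and then deduce both theorems.

For $\epsilon>0$ let $J_s=\one\{|X_s|>\epsilon a_m\}$ and $p=EJ_0$, so that $p\le C/m$. A \textit{tail functional} is an array
\[
Y_s=f_n\big((X_{s+v}J_{s+v})_{v\in H_0}\big)\quad\text{with}\quad|Y_s|\le J_s,
\]
where $\epsilon$ is fixed and the $f_n$ are real and measurable. Put $\xi_s=Y_s-EY_s$, so that $|\xi_s|\le2$ and $E|\xi_s|\le2p$. For $\theta\in\R$ define
\[
W=k^{-1/2}\sum_{t\in\Lambda_n}\xi_t,\qquad W_{s,K}=k^{-1/2}\sum_{t\in\Lambda_n,\ \|t-s\|\le K}\xi_t,\qquad
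\Delta(K)=k^{-1/2}\sum_{s\in\Lambda_n}E\big[\xi_se^{i\theta(W-W_{s,K})}\big].
\]
We say that (\textbf{S}) holds if $m,k\to\infty$ and every tail functional satisfies
\begin{gather}
\lim_{K\to\infty}\limsup_{n\to\infty}\ m\sum_{\|t\|>K}|E\xi_0\xi_t|=0,\label{S1}\\
\var\Big(k^{-1}\sum_{s\in\Lambda_n}Y_sY_{s+v}\Big)\to0\quad\text{for each }v\in\Z^d,\label{S2}\\
\lim_{K\to\infty}\limsup_{n\to\infty}|\Delta(K)|=0\quad\text{for each }\theta\in\R.\label{S3}
\end{gather}
Since $|E\xi_0\xi_t|\le4E|Y_0|$, condition \eqref{S1} alone implies that, for all finite $F\subset\Z^d$,
\begin{equation}\label{varbound}
E\Big(\sum_{s\in F}\xi_s\Big)^2\le c_n\frac{\#F}m,\qquad c_n=m\sum_t|E\xi_0\xi_t|=O(1).
\end{equation}
For the same reason, $c_n\to0$ if $mE|Y_0|\to0$.

\begin{proposition}\label{prop:stein}
Assume \textup{(\textbf{S})}. Let $Y$ be a tail functional with $mEY_0Y_t\to g(t)$ for each $t$. Then $\sigma^2=\sum_tg(t)$ converges absolutely, $EW^2\to\sigma^2$, and $W\xrightarrow{d}\mathcal N(0,\sigma^2)$.
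\end{proposition}

\begin{proof}
We have $mE\xi_0\xi_t\to g(t)$ and $EW^2=m\sum_t(N(t)/N)E\xi_0\xi_t$. The first two claims follow from \eqref{S1}.

Fix $K$, and consider
\[
T_K=k^{-1/2}\sum_{s\in\Lambda_n}\xi_sW_{s,K}=\sum_{\|v\|\le K}k^{-1}\sum_{s\in\Lambda_n(v)}\xi_s\xi_{s+v}.
\]
For each $v$, replacing $\xi_s\xi_{s+v}$ by $Y_sY_{s+v}$ costs at most $3mp^2$ in $L^1$. Replacing $\Lambda_n(v)$ by $\Lambda_n$ then costs at most $mp(1-N(v)/N)$. Both errors tend to $0$, so \eqref{S2} gives $T_K\to\sigma_K^2=\sum_{\|v\|\le K}g(v)$ in $L^1$.

Next, $|W_{s,K}|\le C_Kk^{-1/2}$ and $|1-e^{-ix}-ix|\le x^2/2$. Writing
\[
e^{i\theta W}=e^{i\theta(W-W_{s,K})}+e^{i\theta W}\big(1-e^{-i\theta W_{s,K}}\big),
\]
multiplying by $k^{-1/2}\xi_s$ and summing over $s$, we obtain
\[
\big|E[We^{i\theta W}]-\Delta(K)-i\theta E[T_Ke^{i\theta W}]\big|\le k^{-1/2}N\cdot2p\cdot\frac{\theta^2C_K^2}{2k}=O(k^{-1/2}).
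\]
Let $n\to\infty$ and then $K\to\infty$. By \eqref{S3}, $E[(W-i\theta\sigma^2)e^{i\theta W}]\to0$. The sequence $W$ is bounded in $L^2$, hence tight and uniformly integrable. So the characteristic function $\varphi$ of any subsequential limit satisfies $\varphi'(\theta)=-\theta\sigma^2\varphi(\theta)$, and $\varphi(\theta)=e^{-\theta^2\sigma^2/2}$.
\end{proof}

\begin{proposition}\label{prop:LS}
If $m\to\infty$, then \textup{(\textbf{L})} implies \textup{(\textbf{S})}.
\end{proposition}

\begin{proof}
Write $r,\ell,L$ for $r_n,\ell_n,L_n$, and put $\beta_n=\sum_{\|t\|>r}\alpha_{2,2}(\|t\|)$. By \eqref{L3}, $k\to\infty$. Since $E|\xi_0\xi_t|\le EJ_0J_t+3p^2$ and $mr^dp^2\to0$, condition \eqref{L1} yields
\begin{equation}\label{near}
\lim_{K\to\infty}\limsup_{n\to\infty}\ m\sum_{K<\|t\|\le r}E|\xi_0\xi_t|=0,\qquad \sum_{\|t\|\le r}(EJ_0J_t+p^2)\le\frac Cm.
\end{equation}
If $D,D'$ have at most two points each, then $d(D,t+D')=\|t+v\|$ for one of the at most four vectors $v\in D'-D$. Hence
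\begin{equation}\label{count}
\sum_{t:\ d(D,t+D')>r}\alpha_{2,2}\big(d(D,t+D')\big)\le4\beta_n.
\end{equation}

\textbf{Step 1}. \textit{Conditions \eqref{S1} and \eqref{S2}.} The first follows from \eqref{near}, \eqref{L2} and the covariance inequality.

For the second, let $D=\{0,v\}$, and note that $|Y_sY_{s+v}|\le J_sJ_{s+v}$. If $d(D,t+D)\le r$, some $t'\in\{t,t+v,t-v\}$ has $\|t'\|\le r$, and
\[
|\cov(Y_0Y_v,Y_tY_{t+v})|\le EJ_0J_{t'}+p^2.
\]
By \eqref{near} these terms sum to at most $C/m$. By \eqref{count} the covariances for the other $t$ sum to at most $C\beta_n$. The variance in \eqref{S2} is thus at most $Ck^{-2}N(m^{-1}+\beta_n)=Ck^{-1}(1+m\beta_n)$, which tends to $0$ by \eqref{L3}.

\medskip
\textbf{Step 2}. \textit{From radius $K$ to radius $r$.} Since $|e^{ix}-e^{iy}|\le|x-y|$,
\[
|\Delta(K)-\Delta(r)|\le|\theta|\,m\sum_{K<\|t\|\le r}E|\xi_0\xi_t|.
\]
In view of \eqref{near}, condition \eqref{S3} will follow once $\Delta(r)\to0$.

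\medskip
\textbf{Step 3}. \textit{$\Delta(\ell)\to0$.} The covariance inequality gives directly
\[
|\Delta(\ell)|\le Ck^{-1/2}N\alpha_{1,N}(\ell)=C\sqrt{mN}\,\alpha_{1,N}(\ell).
\]
For a second bound, fix $s$. List the sites $t\in\Lambda_n$ with $\|t-s\|>\ell$ as $t_1,\dots,t_M$, in order of non-decreasing distance from $s$. Put $V_j=k^{-1/2}\sum_{l\ge j}\xi_{t_l}$ and $V_{M+1}=0$. Since $E\xi_s=0$,
\[
E\big[\xi_se^{i\theta(W-W_{s,\ell})}\big]=\sum_{j=1}^ME\big[\xi_s(e^{i\theta V_j}-e^{i\theta V_{j+1}})\big].
\]
The $j$th difference is bounded by $2|\theta|k^{-1/2}$. It depends on at most $N$ patches, whose centers are at distance at least $\|t_j-s\|$ from $s$. So the $j$th term has modulus at most $Ck^{-1/2}\alpha_{1,N}(\|t_j-s\|)$, and
\[
|\Delta(\ell)|\le Cm\sum_{\|t\|>\ell}\alpha_{1,N}(\|t\|).
\]
Now \eqref{L4} gives $\Delta(\ell)\to0$. This finishes the proof when $\ell=r$.

\medskip
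\textbf{Step 4}. \textit{From radius $r$ to radius $\ell>r$.} Here $L=\ell^d$. Let $U_s=k^{1/2}(W_{s,\ell}-W_{s,r})$ and $T=k^{-1}\sum_{s\in\Lambda_n}\xi_sU_s$. Expanding $e^{-i\theta W_{s,r}}$ and $e^{-i\theta W_{s,\ell}}$ to first order and using \eqref{varbound},
\[
|\Delta(r)-\Delta(\ell)|\le|\theta|E|T|+\theta^2k^{-1/2}\sum_{s\in\Lambda_n}E(W_{s,r}^2+W_{s,\ell}^2)\le|\theta|E|T|+CLk^{-1/2}.
\]
The last term tends to $0$ by \eqref{L3}, and $ET\to0$ by \eqref{L2}.

It remains to bound $\var T$. For $\|s-s'\|\le3\ell$, the Cauchy--Schwarz inequality and \eqref{varbound} give $|\cov(\xi_sU_s,\xi_{s'}U_{s'})|\le CL/m$. For $\|s-s'\|>3\ell$, expand this covariance into terms $\cov(\xi_s\xi_{s+v},\xi_{s'}\xi_{s'+v'})$ with $\|v\|,\|v'\|\le\ell$. The two pairs of sites are more than $r$ apart. For each $s$ and each of the at most $CL^2$ choices of $(v,v')$, the sum over $s'$ is at most $C\beta_n$ by \eqref{count}. Therefore
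\[
\var T\le Ck^{-2}N\big(L^2/m+L^2\beta_n\big)=CL^2k^{-1}(1+m\beta_n)\to0.\qedhere
\]
\end{proof}

The next two proofs use (\textbf{L}) only through (\textbf{S}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
G^h(u)=\frac N{N(h)}k^{-1/2}\sum_{s\in\Lambda_n(h)}\big(I_s^h(u)-EI_s^h(u)\big),\qquad G^*(u)=k^{-1/2}\sum_{s\in\Lambda_n}\big(I_s^*(u)-EI_s^*(u)\big).
\]
Whenever the denominator of \eqref{ese} is positive,
\begin{equation}\label{ratio}
\sqrt k\,[\hat\rho(h;u)-\rho(h;u)]=\frac{G^h(u)-\rho(h;u)G^*(u)}{mP(X_0\in uA)+k^{-1/2}G^*(u)}.
\end{equation}
Take $u=a_m$. By \eqref{varbound}, replacing $\Lambda_n(h)$ by $\Lambda_n$ and $N/N(h)$ by $1$ changes $G^h$ by $o(1)$ in $L^2$. Every linear combination of $I_s^*$ and the $I_s^h$ is a multiple of a tail functional, and its limits $g(t)$ exist by regular variation. By Proposition \ref{prop:stein} and the Cram\'er--Wold device, the numerators in \eqref{ratio} converge jointly to $\mathcal N(0,\mu(A)^2\Sigma)$, with convergence of second moments. The denominator tends to $\mu(A)$ in probability.
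\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Define $G^\circ(u)$ like $G^*(u)$, using $I_s^\circ(u)=\one\{|X_s|>u\}$. Let $(G,I)$ stand for any of $(G^h,I^h)$, $(G^*,I^*)$ and $(G^\circ,I^\circ)$. Since the sets are radial, $I_s(u)$ is non-increasing in $u$, and
\begin{equation}\label{incr}
E|I_0(u)-I_0(u')|\le2\,\big|P(|X_0|>u)-P(|X_0|>u')\big|.
\end{equation}
For $y\in\R$ and large $n$, choose $u_y$ with $P(|X_0|>u_y)=(1+yk^{-1/2})/m$. Regular variation gives $u_y/a_m\to1$. Thus $Y_s=I_s(u_y)-I_s(a_m)$ is a tail functional with $\epsilon=1/2$, and $mE|Y_0|\to0$ by \eqref{incr}. So $c_n\to0$ in \eqref{varbound}, and $G(u_y)-G(a_m)\to0$ in $L^2$ for each fixed $y$.

If $y<y'$ and $u_{y'}\le u\le u_y$, then monotonicity and \eqref{incr} give
\[
G(u_y)-2(y'-y)\le G(u)\le G(u_{y'})+2(y'-y).
\]
Using finite grids in $[-M,M]$ of arbitrarily small mesh, we conclude that for each $M$,
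\[
\sup_{u_M\le u\le u_{-M}}|G(u)-G(a_m)|\xrightarrow{P}0.
\]
The number of exceedances of $u_{\pm M}$ is $k+\sqrt k\,(\pm M+G^\circ(a_m)+o_P(1))$, and $G^\circ(a_m)$ is bounded in $L^2$. Hence
\[
\lim_{M\to\infty}\limsup_{n\to\infty}P\big(\hat a\notin[u_M,u_{-M}]\big)=0.
\]
It follows that $G(\hat a)-G(a_m)\to0$ and $\hat a/a_m\to1$ in probability. Evaluated at $u=\hat a$, the functions $\rho(h;u)$ and $mP(X_0\in uA)$ therefore tend in probability to $\rho(h)$ and $\mu(A)$. Now apply \eqref{ratio} with $u=\hat a$.
\end{proof}

\subsection{Appendix B: Proof of Theorem \ref{thm:poisson}}

Write $\mathcal I_1,\mathcal I_2$ for the single and double Wiener--It\^o integrals with respect to the compensated process $\eta$. They satisfy $E\mathcal I_1(g)^2=\nu\int g^2$ and, for symmetric $f$, $E\mathcal I_2(f)^2=2\nu^2\iint f^2$. We need the following case of Theorem 2 of \citet{PT}.

\begin{proposition}[\citealp{PT}]\label{prop:PT}
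Let $f_n$ be symmetric functions on $\R^d\times\R^d$, each bounded and of bounded support, with $2\nu^2\iint f_n^2\to1$. Suppose that
\[
\iint f_n^4,\qquad\int\Big(\int f_n(x,y)^2dy\Big)^2dx,\qquad\iint\Big(\int f_n(x,z)f_n(y,z)\,dz\Big)^2dx\,dy
\]
all tend to $0$. Then $\mathcal I_2(f_n)\xrightarrow{d}\mathcal N(0,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
\textbf{Step 1}. \textit{Integrals of the field.} The function $1-e_n(v)=|S_n\triangle(S_n-v)|/(2|S_n|)$ is subadditive. Averaging over the decompositions $v=z+(v-z)$ with $\|z\|\le1$ gives
\[
1-e_n(v)\le C\int_{\|z\|\le\|v\|+1}(1-e_n(z))\,dz.
\]
So $e_n\to1$ locally uniformly. With (\textbf{P1}) and dominated convergence, this proves $\bar\rho_n(h)\to\rho(h)$.

Let $0\le\omega_n\le Cw$ be deterministic functions. For $h\in H$ and any of the three pairs $(A',B')$, put
\[
M_n=\iint_{S_n^2}\omega_n\Big(\frac{h+x-y}\lambda\Big)\zeta_x(y-x)\,dx\,dy=\lambda^d\int\omega_n(z)V(h-\lambda z)\,dz,
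\]
where $V(v)=\int_{S_n\cap(S_n-v)}\zeta_x(v)\,dx$. By stationarity, $\var V(v)\le|S_n|\Gamma_n/m$ for all $v$. Minkowski's inequality and (\textbf{P2}) give
\begin{equation}\label{Mvar}
\var M_n\le C\kappa\lambda^d\Gamma_n=o(\kappa).
\end{equation}
Also $EM_n/\kappa=\int\omega_n(z)\,mE\zeta_0(h-\lambda z)\,e_n(h-\lambda z)\,dz$, and $mE\zeta_0(v)\le C$ uniformly in $v$. Consequently $M_n/\kappa$ tends in probability to $\tau_{A',B'}(h)\int\omega$ if $\omega_n=\omega$ is fixed, and to $0$ if $\int\omega_n\to0$.

\medskip
\textbf{Step 2}. \textit{The denominator.} Conditioning on $X$, and using $V(0)$ for the pair $(A,A)$, we get $\var\tilde p\le C(1+\Gamma_n)m/|S_n|$. Thus $\kappa\var\tilde p\to0$, while $E\tilde p\to\mu(A)$. Since
\[
\tilde\rho(h)-\bar\rho_n(h)=\frac{\tilde\tau(h)-E\tilde\tau(h)-\bar\rho_n(h)(\tilde p-E\tilde p)}{\tilde p},
\]
it suffices to show that $\sqrt\kappa\,[\tilde\tau(h)-E\tilde\tau(h)]_{h\in H}\xrightarrow{d}\mathcal N(0,\mu(A)^2\tilde\Sigma)$.

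\medskip
\textbf{Step 3}. \textit{Reduction to a double integral.} Fix $b\in\R^H$. For $x,y\in S_n$ put
\[
g_h(x,y)=w\Big(\frac{h+x-y}\lambda\Big)\one\{X_x\in a_mA,X_y\in a_mB\},\qquad f(x,y)=\sum_{h\in H}b_h\big[g_h(x,y)+g_h(y,x)\big],
\]
and let both vanish outside $S_n^2$. Then $U=\frac12\sum_{x\ne y\in\eta}f(x,y)$ equals $\nu^2\kappa\sum_hb_h\tilde\tau(h)$, and
\begin{equation}\label{fbounds}
|f|\le C,\qquad\sup_x\int|f(x,y)|\,dy\le C\lambda^d,\qquad E\iint|f|\le C\kappa.
\end{equation}
Given $X$, the kernel $f$ is deterministic. With $f_1(x)=\nu\int f(x,y)\,dy$,
\[
U=\frac{\nu^2}2\iint f+\mathcal I_1(f_1)+\frac12\mathcal I_2(f).
\]
The first term has mean $EU$, and its variance is $o(\kappa)$ by \eqref{Mvar}. By \eqref{fbounds}, $E\mathcal I_1(f_1)^2\le C\lambda^d\kappa=o(\kappa)$. Hence $U-EU=\frac12\mathcal I_2(f)+o_P(\sqrt\kappa)$.

\medskip
\textbf{Step 4}. \textit{Conditional normality.} We have
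\[
\frac12\iint f^2=\sum_{h,h'}b_hb_{h'}\iint\big[g_h(x,y)g_{h'}(x,y)+g_h(x,y)g_{h'}(y,x)\big]dx\,dy.
\]
Both parts of the integral have the form $M_n$. The first has the pair $(A,B)$ and $\omega_n(z)=w(z)w(z+(h'-h)/\lambda)$. The second has the pair $(A\cap B,A\cap B)$ and $\omega_n(z)=w(z)w(z-(h+h')/\lambda)$. As $w\in L^2$, $\int w(z)w(z+v)\,dz\to0$ when $\|v\|\to\infty$. Step 1 therefore gives
\[
\frac1{2\kappa}\iint f^2\xrightarrow{P}s^2:=\nu^2\mu(A)^2\,b^\top\tilde\Sigma b,\qquad\frac1\kappa\iint g_h\xrightarrow{P}\tau_{A,B}(h).
\]
Any subsequence has a further subsequence along which these limits hold almost surely. Fix a realization of $X$ for which they hold, so that $\iint|f|=O(\kappa)$. By the first two bounds in \eqref{fbounds}, each of the three integrals in Proposition \ref{prop:PT}, evaluated at $f$, is at most $C\iint|f|=O(\kappa)$. They are homogeneous of degree four, so they are $O(1/\kappa)$ at $f/\sqrt\kappa$.

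If $s>0$, Proposition \ref{prop:PT} shows that the conditional law of $\frac12\kappa^{-1/2}\mathcal I_2(f)$ tends to $\mathcal N(0,\nu^2s^2)$. If $s=0$, the same follows from the isometry. Bounded convergence of characteristic functions removes the conditioning. Thus $(U-EU)/(\nu^2\sqrt\kappa)\xrightarrow{d}\mathcal N(0,s^2/\nu^2)$ along the whole sequence, and the Cram\'er--Wold device completes the proof.
\end{proof}

\subsection{Appendix C: Proof of Theorem \ref{thm:ms}}

By \citet{dH}, on any countable set of sites we may write $X_s=\sup_{\phi\in\Pi}\phi(s)$. Here $\Pi$ is a Poisson process of non-negative functions. Its intensity $Q$ is $\sigma$-finite and homogeneous of order $-1$, with $Q(\phi(s)>u,\phi(t)>u)=\chi(t-s)/u$. The coupling below is related to the one used by \citet{DE} to bound mixing coefficients.

For a finite set $D$ let $\mathcal E(D)=\{\phi:\max_{s\in D}\phi(s)>\epsilon a_m\}$. The vector $(X_sJ_s)_{s\in D}$ is a function of $\Pi\cap\mathcal E(D)$. Let $U$ and $V$ be functions of $\Pi\cap\mathcal E(D)$ and $\Pi\cap\mathcal E(D')$ respectively, both bounded by $1$. Let $V'$ be the value of $V$ after the points in $\mathcal E(D)$ have been deleted. Then $V'$ is independent of $U$, and $V'=V$ unless $\Pi$ meets $\mathcal E(D)\cap\mathcal E(D')$. Therefore
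\begin{equation}\label{couple}
|\cov(U,V)|\le2E|V-V'|\le4Q\big(\mathcal E(D)\cap\mathcal E(D')\big)\le\frac Cm\sum_{s\in D,\,t\in D'}\chi(t-s).
\end{equation}

We also need the bias. Let $A',B'\subset(\epsilon,\infty)$. The number of points with $\max(\phi(0),\phi(v))>\epsilon u$ is Poisson with mean at most $2/(\epsilon u)$. Separating the cases of zero, one and several such points gives, uniformly in $v$,
\begin{equation}\label{bias}
uP(X_0\in uA',\ X_v\in uB')=Q(\phi(0)\in A',\ \phi(v)\in B')+O(1/u).
\end{equation}

\begin{proof}[Proof of (i)]
We verify (\textbf{S}). Put $\mathcal E_s=\mathcal E(s+H_0)$ and $\bar\chi(t)=\sum_{v,v'\in H_0}\chi(t+v-v')$, which is summable. A tail functional $Y_s$ is a function of $\Pi\cap\mathcal E_s$. So \eqref{couple} gives $m|E\xi_0\xi_t|\le C\bar\chi(t)$, which proves \eqref{S1}. Applied to the products $Y_sY_{s+v}$, it bounds the variance in \eqref{S2} by $Ck^{-2}N/m=C/k$.

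For \eqref{S3}, delete the points in $\mathcal E_s$ from every term of $W-W_{s,K}$, keeping the centering constants. The resulting sum is independent of $\xi_s$. By \eqref{couple}, its $L^1$ distance from $W-W_{s,K}$ is at most $Ck^{-1/2}m^{-1}\sum_{\|t\|>K}\bar\chi(t)$. Hence $|\Delta(K)|\le C|\theta|\sum_{\|t\|>K}\bar\chi(t)$.

The proofs of Theorems \ref{thm:main} and \ref{thm:random} now apply. By \eqref{bias}, $\rho(h;u)-\rho(h)=O(1/u)$. The last assertion follows because $\hat a/m\to1$ in probability and $\sqrt k/m\to0$ when $N=o(m^3)$.
\end{proof}

For (ii), let $D_\phi F=F(\Pi+\delta_\phi)-F(\Pi)$. The next statement is obtained by inserting deterministic bounds into Theorem 1.2 of \citet{LPS} and into the fourth moment estimate in their Section 4.

\begin{proposition}[\citealp{LPS}]\label{prop:LPS}
Let $F=F(\Pi)$ have mean $0$ and variance $1$. Suppose that $|D_\phi F|\le a(\phi)$ and $|D_\phi D_\psi F|\le b(\phi,\psi)\le\min(a(\phi),a(\psi))$ for deterministic $a,b$. Suppose also that $A_j=\int a^j\,dQ$ is finite for $j=2,3,4$. Then $\sup_x|P(F\le x)-\Phi(x)|$ is at most an absolute constant times
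\begin{multline*}
\Big[\int\Big(\int a(\phi)b(\phi,\psi)\,Q(d\phi)\Big)^2Q(d\psi)\Big]^{1/2}+\Big[\iint a(\psi)^2b(\phi,\psi)^2\,Q(d\phi)Q(d\psi)\Big]^{1/2}\\
+\big(1+A_2^{1/2}+A_4^{1/4}\big)A_3+A_4^{1/2}.
\end{multline*}
\end{proposition}

\begin{proof}[Proof of (ii)]
Put $p_m=mP(X_0\in a_mA)$ and
\[
F_x=G^h(a_m)-\big(\rho(h;a_m)+xk^{-1/2}\big)G^*(a_m),\qquad s_x=(\var F_x)^{1/2}.
\]
By \eqref{ratio}, the event in (ii) coincides with $\{F_x\le xp_m\}$ unless the denominator of \eqref{ese} vanishes. That has probability $O(1/k)$, by \eqref{varbound} and Chebyshev's inequality. We have $s_0^2\to\mu(A)^2\Sigma_{hh}>0$ and $|s_x-s_0|\le C|x|k^{-1/2}$. Set $\sigma_n=s_0/p_m$, and choose $c>0$ so that $s_0/2\le s_x\le2s_0$ for $|x|\le c\sqrt k$.

Let $M(\phi)$ count the $s\in\Lambda_n$ with $\phi\in\mathcal E_s$, and let $M(\phi,\psi)$ count those with $\phi,\psi\in\mathcal E_s$. For $|x|\le c\sqrt k$, the variable $F_x/s_x$ satisfies the bounds in Proposition \ref{prop:LPS} with $a=Ck^{-1/2}M(\phi)$ and $b=Ck^{-1/2}M(\phi,\psi)$. Keeping only the longest of the three lags in each intersection, we get
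\[
\int M^4dQ\le N\sum_{t_1,t_2,t_3}Q(\mathcal E_0\cap\mathcal E_{t_1}\cap\mathcal E_{t_2}\cap\mathcal E_{t_3})\le Ck\sum_t(1+\|t\|)^{2d}\bar\chi(t)\le Ck.
\]
As $M$ is integer valued, $\int M^jdQ\le Ck$ and $A_j\le Ck^{1-j/2}$ for $j=2,3,4$. Moreover,
\[
\int M(\phi,\psi)^2Q(d\phi)\le\int M(\phi)M(\phi,\psi)\,Q(d\phi)=\sum_{s,t\in\Lambda_n}\one\{\psi\in\mathcal E_s\}\,Q(\mathcal E_s\cap\mathcal E_t)\le CM(\psi).
\]
So the two bracketed integrals in Proposition \ref{prop:LPS} are at most $Ck^{-2}\int M^3dQ\le C/k$. It follows that
\[
|P(F_x\le xp_m)-\Phi(xp_m/s_x)|\le Ck^{-1/2}\qquad\text{for }|x|\le c\sqrt k.
\]
On the same range, the mean value theorem gives $|\Phi(xp_m/s_x)-\Phi(x/\sigma_n)|\le Ck^{-1/2}x^2e^{-x^2/C}\le Ck^{-1/2}$. This proves the bound for $|x|\le c\sqrt k$. It extends to all $x$ by monotonicity of distribution functions, since $\Phi(-c\sqrt k/\sigma_n)=O(k^{-1/2})$.
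\end{proof}

\begin{proof}[Proof of (iii)]
If $h_n\to h$, then $(X_0,X_{h_n})\to(X_0,X_h)$ in distribution. Taking logarithms of the distribution functions shows that the exponent measures converge vaguely. Since $A'\times B'$ is a continuity set, \eqref{bias} gives (\textbf{P1}). The bound on $\Gamma_n$ follows from \eqref{couple} with $D=\{0,v\}$ and $D'=\{t,t+v\}$.
\end{proof}

\subsection{Appendix D: Proof of Example \ref{ex:sharp}}

Let $R$ have the law of $R_i$. Since $P(R=j)\le Cj^{-3d-1}$,
\begin{equation}\label{Rtail}
E[R^d;R\ge x]\le Cx^{-2d},\qquad E[R^{d-1};R\ge x]\le Cx^{-2d-1}.
\end{equation}
The first expectation is the mean number of cubes of side at least $x$ that contain a given site. So $V_s$ is finite and $P(V_0>u)\le Cu^{-2}$. As $|X_s-X_s'|\le V_s$, the fields $X$ and $X'$ have the same limit measures. For $\|t\|>\|h\|$,
\[
P(X_0>\epsilon m,\ X_t>\epsilon m)\le P(X_0'>\epsilon m)^2+2P(V_0>\epsilon m)\le Cm^{-2}.
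\]
This gives \eqref{L1} whenever $r_n^d=o(m)$.

\medskip
\textbf{Step 1}. \textit{Mixing.} Let $\#S\le j$ and $d(S,T)\ge r$, with $r$ large. Put $\mathcal U=\{i:d(\{i\},S)<r/2\}$. Recompute $X$ on $S$ using only the cubes attached to sites of $\mathcal U$, and on $T$ using only the other cubes. The two recomputed families are independent.

They agree with the original families unless some cube of diameter at least $r/2$ contains a site of $S$ or is attached to a site of $\mathcal U$. By \eqref{Rtail} and $\#\mathcal U\le Cjr^d$, this has probability at most $Cjr^{-2d}$. Hence $\alpha^\circ_{j,\infty}(r)=O(r^{-2d})$ for every $j$, and the same holds for $\alpha_{j,\infty}$.

\medskip
\textbf{Step 2}. \textit{Decomposition of the ESE.} Now $N=m^3$ and $\sqrt k=m$. Primes denote quantities computed from $X'$. Put
\[
\Psi_n=m^{-1}\#\{s\in\Lambda_n:V_s>m\},\qquad\text{so that}\quad E\Psi_n=m^2P(V_0>m)\le C.
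\]
Both $I_0^h-(I_0^h)'$ and $I_0^*-(I_0^*)'$ equal $\one\{V_0>m\}$ outside two events. The first is $\{V_0>m,\ X_0'>m\}$, which has probability $O(m^{-3})$. The second is that some cube of volume greater than $m$ contains exactly one of $0$ and $h$. A cube of side $j$ has at most $Cj^{d-1}$ such positions, so by \eqref{Rtail} this event has probability $O(m^{-2-1/d})$.

Since $k^{-1/2}N=m^2$ and $N(h)/N\to1$, it follows that $G^h-(G^h)'$ and $G^*-(G^*)'$ both equal $\Psi_n-E\Psi_n+o(1)$ in $L^1$. By \eqref{ratio}, with $\mu(A)=1$ and $\rho(h)=1/3$,
\[
\sqrt k\,[\hat\rho(h;m)-\rho(h;m)]=\big[(G^h)'-\tfrac13(G^*)'\big]+\tfrac23(\Psi_n-E\Psi_n)+o_P(1).
\]
The field $X'$ has finite range of dependence and so satisfies (\textbf{L}). Thus the bracket on the right converges to a centered normal law. It is independent of $\Psi_n$.

\medskip
\textbf{Step 3}. \textit{A heavy tail.} Fix $x>1$ and let $j_n=\lceil(xm)^{1/d}\rceil$, which is $o(n)$. If $R_i\ge j_n$ for some $i\in\{1,\dots,\lfloor n/2\rfloor\}^d$, then $\Psi_n\ge x$. Therefore
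\[
P(\Psi_n\ge x)\ge1-\big(1-j_n^{-3d}\big)^{\lfloor n/2\rfloor^d}\longrightarrow1-\exp(-2^{-d}x^{-3}).
\]
By Step 2, any subsequential limit $\Xi$ of the normalized ESE satisfies
\[
P\big(\Xi\ge\tfrac23x-C\big)\ge\tfrac12\big(1-\exp(-2^{-d}x^{-3})\big)\qquad\text{for all }x>1.
\]
So $E|\Xi|^3=\infty$, and $\Xi$ is neither normal nor constant. \qed

\end{document}
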